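\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\coarea}{coarea}

\title[Finiteness of semi-arithmetic groups]{An elementary proof of finiteness
for semi-arithmetic Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

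\begin{abstract}
Belolipetsky, Cosac, D\'oria and Teixeira Paula proved that bounds on the
arithmetic dimension, stretch and coarea leave only finitely many
semi-arithmetic Fuchsian groups up to conjugacy. We give a short elementary
proof of their theorem. The arithmetic Margulis lemma is replaced by an estimate
for the norm of one explicit algebraic integer. The rest is a single passage to
a geometric limit, in which cusps and torsion need no separate treatment.
\end{abstract}

\maketitle

\section{Introduction}

A cofinite Fuchsian group is \emph{semi-arithmetic} when its traces are
algebraic integers and its invariant trace field is totally real. This class,
due to Schmutz Schaller and Wolfart \cite{SW00}, contains the arithmetic groups
and the triangle groups. Borel \cite{Bor81} showed that the arithmetic groups of
bounded coarea fall into finitely many conjugacy classes, and the triangle
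groups show that semi-arithmetic groups need further restrictions. Belolipetsky,
Cosac, D\'oria and Teixeira Paula \cite{BCDT} found that two suffice. One is a
bound on the \emph{arithmetic dimension}, which counts the unbounded Galois
conjugates of the group. The other is a bound on the \emph{stretch}, a Lipschitz
constant that compares these conjugates with the group itself. The purpose of
this note is to give a simpler proof of their theorem.

\begin{thm}[{\cite[Theorem 1]{BCDT}}]\label{thm1}
Let $L\ge 1$, $\mu>0$ and $r\ge 1$. The semi-arithmetic Fuchsian groups of
arithmetic dimension $\le r$, stretch $\le L$ and coarea $\le\mu$ form a finite
number of conjugacy classes.
\end{thm}

The proof in \cite{BCDT}, the only one we know of, first treats torsion-free
groups. It bounds the degree of the invariant trace field by the arithmetic
Margulis lemma \cite{FHR}, which rests on Breuillard's height gap theorem
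\cite{Bre11}. It then bounds the systole by Dobrowolski's theorem and applies a
compactness criterion in moduli space. Torsion is handled afterwards, using
torsion-free subgroups of controlled index, maximal Fuchsian groups, and the
commensurability invariance of stretch, which comes from the Riemannian center
of mass.

We use none of these tools. Apart from the definitions, we need only the three
classical facts on Fuchsian groups stated in Section~\ref{sec:prelim}. In
Section~\ref{sec:degree} we bound the degree by means of the word and the
polynomial
\begin{equation}\label{eq:wP}
 w(a,b)=[a^4,\,ba^2b^{-1}],\qquad P(x)=x^2(x-1)(x-2),
\end{equation}
where $[f,h]=fhf^{-1}h^{-1}$. The point is that $|P(\tr w)|\le 15/16$ on
$\mathrm{SU}(2)$, so a nonzero algebraic integer of the form $P(\tr w)$ cannot
have too many conjugates coming from $\mathrm{SU}(2)$. In
Section~\ref{sec:results} we take a geometric limit of a sequence of groups as
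in the theorem. The degree bound forces convergent traces to be eventually
constant, and so the groups are eventually conjugate to their limit.

The ideas have the following sources. Taking the norm of the trace of a word
that is small at the compact places is the method of Chen, Hurtado and Lee
\cite{CHL}, developed for $\PGL_2$ by Belolipetsky and Hurtado \cite{BH}. They
use Thom's almost laws \cite{Tho13}, which are words with all values close to
the identity. Our word is not of this kind, and it can be short because its
trace only has to stay in an interval of length less than $4$. That such an
interval carries a small integer polynomial goes back to Fekete \cite{Fek23},
and Nikulin used this to bound the degrees of ground fields of reflection groups
(see \cite{Nik07}). Traces of commutators at the ramified places are a standard
tool for two-generator arithmetic groups \cite{GMMR}. The limit argument
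combines Chabauty's compactness theorem \cite{Cha50} with the scheme of Wang's
finiteness theorem \cite{Wan72}. In place of local rigidity it uses the
finiteness of algebraic integers of bounded degree and size, much as in
\cite{BMR95} and \cite[Theorem 4.3]{BCDT}.

\section{Preliminaries}\label{sec:prelim}

Let $\Gamma<\PSL(2,\R)$ be a cofinite Fuchsian group and $\Gamma^{(2)}$ the
subgroup generated by its squares. We write $\widetilde\Gamma$ and $\Lambda$ for
the preimages of $\Gamma$ and $\Gamma^{(2)}$ in $\SL(2,\R)$. The
\emph{invariant trace field} is $k=k\Gamma=\Q(\tr\Lambda)$. Suppose that
$\Gamma$ is semi-arithmetic, so that $k$ is a totally real number field and all
traces are algebraic integers.

The $k$-span $A$ of $\Lambda$ is a quaternion algebra over $k$
\cite[Chapter~3]{MR03}. Each embedding $\sigma\colon k\to\R$ extends to an
embedding $\rho_\sigma$ of $A$ into either $\mathrm{M}(2,\R)$ or Hamilton's
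quaternions, and $\sigma$ is called \emph{split} or \emph{ramified} accordingly.
The map $\rho_\sigma$ acts on reduced traces and norms by $\sigma$. Thus
$\rho_\sigma(\Lambda)$ lies in $\SL(2,\R)$ in the first case and in the group of
unit quaternions in the second, and
$\tr\rho_\sigma(\gamma)=\sigma(\tr\gamma)$ for $\gamma\in\Lambda$.

\begin{definition}[{\cite[Sections 2 and 3]{BCDT}}]
The \emph{arithmetic dimension} of $\Gamma$ is the number $s$ of split
embeddings; equivalently, it is the number of $\sigma$ for which
$\sigma(\tr\Lambda)$ is unbounded. The \emph{stretch} of $\Gamma$ is the infimum
of the Lipschitz constants of the maps
$u=(u_\sigma)_{\sigma\text{ split}}\colon\Hyp\to\Hyp^s$ such that
\[
 u_\sigma(\gamma z)=\rho_\sigma(\gamma)\,u_\sigma(z)
 \qquad(\gamma\in\Lambda,\ z\in\Hyp).
\]
Here $\Hyp^s$ carries the maximum of the hyperbolic distances $d$ on its
factors.
\end{definition}

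We will use the following facts about a cofinite Fuchsian group $\Gamma$, which
may have cusps and torsion.

\begin{itemize}
\item[(F1)] There is a point $z\in\Hyp$ with $d(z,\gamma z)\ge\varepsilon$ for
all $\gamma\in\Gamma\setminus\{1\}$, where $\varepsilon>0$ is an absolute
constant. See \cite{Mar74,SS74}, or \cite{Fan15} for the sharp constant.
\item[(F2)] $\Gamma$ is finitely generated \cite[Chapter 10]{Bea83}.
\item[(F3)] $\Gamma$ contains a \emph{Schottky pair}: two elements without a
common fixed point that freely generate a group whose nontrivial elements are
all hyperbolic. By ping-pong, high powers of any two hyperbolic elements without
a common fixed point form such a pair.
\end{itemize}

We also need the familiar fact that traces determine a tuple of matrices up to
conjugacy.

\begin{lemma}\label{lem:traces}
Let $x_1,\dots,x_m\in\SL(2,\R)$, where $x_1$ is hyperbolic and shares no fixed
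point with $x_2$. Let $x_1',\dots,x_m'\in\SL(2,\R)$ be such that every product
of at most three of the $x_j$ has the same trace as the corresponding product of
the $x_j'$. Then some $g\in\GL(2,\R)$ satisfies $x_j'=gx_jg^{-1}$ for all $j$.
\end{lemma}

\begin{proof}
Conjugate each tuple so that $x_1=x_1'=\operatorname{diag}(\lambda,\lambda^{-1})$,
where $\lambda\ne\lambda^{-1}$. The diagonal of any matrix $y$ is then
determined by $\tr y$ and $\tr x_1y$. Hence $x_j$ and $x_j'$ have the same
diagonal, and so do $x_2x_j$ and $x_2'x_j'$.

The off-diagonal entries of $x_2$ are nonzero, because $x_2$ fixes neither $0$
nor $\infty$. Those of $x_2'$ have the same product, because the diagonals and
determinants agree. After conjugating the second tuple by a diagonal matrix, we
therefore have $x_2'=x_2$. Now both $x_j-x_j'$ and $x_2(x_j-x_j')$ have zero
diagonal. As the off-diagonal entries of $x_2$ are nonzero, this forces
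$x_j=x_j'$.
\end{proof}

\section{Stretch and the invariant trace field}\label{sec:degree}

Stretch enters the proof only through the following inequality, a variant of
\cite[Proposition 3.3]{BCDT}.

\begin{lemma}\label{lem:stretch}
Let $\Gamma$ be semi-arithmetic of stretch at most $L$, with $L\ge1$. For every
$\gamma\in\Lambda$ and every embedding $\sigma\colon k\to\R$,
\begin{equation}\label{eq:stretch}
 |\sigma(\tr\gamma)|\le\max\{2,|\tr\gamma|\}^L .
\end{equation}
\end{lemma}

\begin{proof}
If $\sigma$ is ramified, the left side is at most $2$. Let $\sigma$ be split.
For $g\in\SL(2,\R)$ put $\ell(g)=\inf_z d(z,gz)$, so that
$2\cosh(\ell(g)/2)=\max\{2,|\tr g|\}$. For each $K>L$ there is a $K$-Lipschitz
equivariant map $u$, and for all $z\in\Hyp$ we have
\[
 \ell(\rho_\sigma(\gamma))\le d(u_\sigma(z),u_\sigma(\gamma z))
 \le K\,d(z,\gamma z).
\]
Hence $\ell(\rho_\sigma(\gamma))\le L\,\ell(\gamma)$. It remains to note that
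$2\cosh(Lx)\le(2\cosh x)^L$.
\end{proof}

The next lemma controls the ramified embeddings. Recall that $P$ and $w$ were
defined in \eqref{eq:wP}.

\begin{lemma}\label{lem:compact}
If $f$ and $h$ are unit quaternions with the same trace, then
$|P(\tr[f^2,h])|\le 15/16$.
\end{lemma}

\begin{proof}
We use twice that $y(1-y^2)\le 2/\sqrt{27}$ for $0\le y\le1$.

Write $f=c+p$ and $h=c+q$, with $c$ real and $p,q$ pure quaternions, so that
$|p|^2=|q|^2=1-c^2$. Since $f^2=2cf-1$, we have $f^2h-hf^2=2c(pq-qp)$. Put
$x=\tr[f^2,h]$. Then
\[
 2-x=\bigl|[f^2,h]-1\bigr|^2=|f^2h-hf^2|^2
 \le 16\,c^2(1-c^2)^2\le\frac{64}{27}<\frac52,
\]
and so $-\frac12\le x\le 2$. If $x\le0$, then
$|P(x)|\le\frac14\cdot\frac32\cdot\frac52=\frac{15}{16}$. If $x\ge0$, put
$y=|x-1|\le 1$. Then $|P(x)|=x\,y(1-y^2)\le 4/\sqrt{27}<\frac{15}{16}$.
\end{proof}

\begin{proposition}\label{prop:degree}
Let $\Gamma$ be semi-arithmetic of arithmetic dimension at most $r$ and stretch
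at most $L$, with $L\ge 1$. If $a,b\in\widetilde\Gamma$ and $t=\tr w(a,b)$
satisfies $|t|>2$, then
\[
 [k\Gamma:\Q]\le 96\,rL\log|t| .
\]
\end{proposition}

\begin{proof}
The elements $f=a^2$ and $h=(bab^{-1})^2$ lie in $\Lambda$ and have the same
trace, and $w(a,b)=[f^2,h]$. Thus $P(t)$ is an algebraic integer in $k$, and it
is nonzero because $|t|>2$.

Put $N=[k:\Q]$ and $T=|t|^L>2$, and let $s\le r$ be the number of split
embeddings. At a ramified embedding, Lemma~\ref{lem:compact} applied to
$\rho_\sigma(f)$ and $\rho_\sigma(h)$ gives $|P(\sigma t)|\le15/16$. At a split
embedding, Lemma~\ref{lem:stretch} gives
$|P(\sigma t)|\le T^2(T+1)(T+2)\le3T^4$. The norm of $P(t)$ is a nonzero
rational integer, so
\[
 1\le\prod_\sigma|P(\sigma t)|
 \le\Bigl(\frac{15}{16}\Bigr)^{N-s}(3T^4)^s
 \le\Bigl(\frac{15}{16}\Bigr)^{N}T^{6r},
\]
where the last step uses $3\cdot\frac{16}{15}<T^2$. Since
$\log\frac{16}{15}>\frac1{16}$, we get $N\le96\,r\log T$.
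\end{proof}

\section{Main results}\label{sec:results}

We begin with a form of Chabauty's compactness theorem \cite{Cha50}, and include
its short proof.

\begin{proposition}\label{prop:limit}
Let $(\Gamma_n)$ be a sequence of Fuchsian groups of coarea at most $\mu$. After
conjugating each $\Gamma_n$ and passing to a subsequence, there is a cofinite
Fuchsian group $\Gamma$ such that
\begin{itemize}
\item[(i)] every $\gamma\in\Gamma$ is the limit of a sequence
$\gamma_n\in\Gamma_n$;
\item[(ii)] $\coarea(\Gamma)\le\liminf\coarea(\Gamma_n)$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $o\in\Hyp$. By (F1) we may conjugate so that every nontrivial element of
every $\Gamma_n$ moves $o$ by at least $\varepsilon$. Fix a countable base of
the topology of $\PSL(2,\R)$. By a diagonal argument, we pass to a subsequence
for which each basic open set that meets infinitely many $\Gamma_n$ meets all
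but finitely many.

Let $\Gamma$ be the set of limits of convergent sequences $\gamma_n\in\Gamma_n$.
It is a group satisfying (i), and by the choice of subsequence it also contains
every accumulation point of any sequence $\gamma_n\in\Gamma_n$. Its nontrivial
elements move $o$ by at least $\varepsilon$, so it is discrete and acts freely
on the orbit of $o$.

Consider the open Dirichlet domain
\[
 D=\{z\in\Hyp \mid d(z,o)<d(z,\gamma o)\text{ for all }
 \gamma\in\Gamma\setminus\{1\}\},
\]
and define $D_n$ likewise for $\Gamma_n$. We claim that each $z\in D$ lies in
$D_n$ for all large $n$. Otherwise, for infinitely many $n$ there is
$\gamma_n\in\Gamma_n\setminus\{1\}$ with $d(z,\gamma_no)\le d(z,o)$. These
elements lie in a compact set, so they accumulate at some $\gamma\in\Gamma$.
Then $d(o,\gamma o)\ge\varepsilon$ and $d(z,\gamma o)\le d(z,o)$, which
contradicts $z\in D$. Fatou's lemma now gives
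$\area(D)\le\liminf\area(D_n)\le\mu$.
\end{proof}

We can now prove Theorem~\ref{thm1}.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $L\ge 1$, $\mu>0$ and $r\ge 1$. The semi-arithmetic Fuchsian groups of
arithmetic dimension $\le r$, stretch $\le L$ and coarea $\le\mu$ form a finite
number of conjugacy classes in $\PSL(2,\R)$.
\end{theorem}

\begin{proof}
Suppose not. Since $\PSL(2,\R)$ has index two in
$\PGL(2,\R)=\mathrm{Isom}(\Hyp)$, there is a sequence $(\Gamma_n)$ of such
groups, no two of which are conjugate in $\PGL(2,\R)$. Apply
Proposition~\ref{prop:limit} to obtain a limit $\Gamma$. By (F2) and (F3) we can
choose $x_1,\dots,x_m\in\widetilde\Gamma$ whose images generate $\Gamma$ and
such that $x_1,x_2$ project to a Schottky pair. By (i) there are
$x_{j,n}\in\widetilde\Gamma_n$ with $x_{j,n}\to x_j$ as $n\to\infty$.

\emph{Step 1. The degrees $[k\Gamma_n:\Q]$ are bounded.} The word $w$ is
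nontrivial in the free group, so $w(x_1,x_2)$ is hyperbolic. The numbers
$|\tr w(x_{1,n},x_{2,n})|$ therefore converge to a limit greater than $2$, and
Proposition~\ref{prop:degree} gives the claim.

\emph{Step 2. If $y_n\in\widetilde\Gamma_n$ and $y_n\to y$, then
$\tr y_n=\tr y$ for all large $n$.} The algebraic integers
\[
 \tr(y_n^2)=(\tr y_n)^2-2\in k\Gamma_n
\]
form a bounded sequence. Their degrees are bounded by Step~1, and their Galois
conjugates are bounded by Lemma~\ref{lem:stretch}. Hence their minimal
polynomials have bounded degree and bounded integer coefficients, and so lie in
a finite set. The convergent sequence $\tr y_n$ thus takes finitely many values,
and the claim follows.

\emph{Step 3. $\Gamma_n$ is conjugate to $\Gamma$ for all large $n$.} Apply
Step~2 to the finitely many products of at most three of the $x_{j,n}$. By
Lemma~\ref{lem:traces}, for large $n$ there is $g_n\in\GL(2,\R)$ with
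$x_{j,n}=g_nx_jg_n^{-1}$ for all $j$. Hence $g_n\Gamma g_n^{-1}$ is a subgroup
of $\Gamma_n$, of index $\coarea(\Gamma)/\coarea(\Gamma_n)$. By (ii) this index
is less than $2$ for large $n$, so $\Gamma_n=g_n\Gamma g_n^{-1}$. This
contradicts the choice of the sequence.
\end{proof}

The same argument applies with \eqref{eq:stretch} replaced by a bound of any
fixed shape.

\begin{corollary}
Let $\mu>0$, $r\ge1$, and let $\Phi\colon[0,\infty)\to[3,\infty)$ be
nondecreasing. Up to conjugacy, only finitely many semi-arithmetic Fuchsian
groups of arithmetic dimension $\le r$ and coarea $\le\mu$ satisfy
$|\sigma(\tr\gamma)|\le\Phi(|\tr\gamma|)$ for all $\gamma\in\Lambda$ and all
$\sigma$.
\end{corollary}

\begin{proof}
Take $T=\Phi(|t|)$ in the proof of Proposition~\ref{prop:degree} to get
$[k\Gamma:\Q]\le96\,r\log\Phi(|t|)$, which suffices for Step~1. In Step~2 use
the hypothesis in place of Lemma~\ref{lem:stretch}.
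\end{proof}

\end{document}
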